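\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coder}{Coder}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hAut}{hAut}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bb}{\mathfrak{b}}
\def\lra{\longrightarrow}
\def\lla{\longleftarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Normal forms for rational self-equivalences]
{Andr\'e-Quillen cohomology and normal forms for rational self-equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

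\begin{abstract}
We give a short proof that the homotopy self-equivalences of a rationalized
finite nilpotent complex, or finite Postnikov tower, form an algebraic group
whose Lie algebra is the zeroth Andr\'e-Quillen cohomology. Gaussian
elimination selects one automorphism of the minimal model in each homotopy
class, so neither quotients of algebraic groups nor Galois cohomology are
needed. We also recover the formula of Block and Lazarev for the homotopy
groups of function spaces.
\end{abstract}
\maketitle

\section{Introduction}
The cohomology theory of Andr\'e \cite{An} and Quillen \cite{Q2} is the
derived version of the derivations of a commutative algebra. In
characteristic zero it is also computed by the complex of Harrison
\cite{Har}. For the Sullivan-de Rham algebra $A^*(X)$ of a nilpotent space it
describes the infinitesimal symmetries of the rationalization $X_\Q$. Indeed,
Sullivan \cite{Sul} and Wilkerson \cite{Wil} showed that, under finiteness
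hypotheses, the group $\hAut(X_\Q)$ of homotopy classes of self-equivalences
consists of the rational points of an algebraic group. The main theorem of
Block and Lazarev \cite[Theorem 3.4]{BL} states this together with the
identification of its Lie algebra as $H^0_{AQ}(A^*(X),A^*(X))$. Our purpose
is to give a simpler proof of that theorem.

The proofs of algebraicity known to us, including the recent treatments and
variants in \cite{ES,Sal,BZ,Gol}, share one plan. First one shows that the
automorphisms of a minimal model which are homotopic to the identity are the
exponentials of coboundaries. In \cite{BL} this is done by integrating a
differential equation in noncommuting operators. Next one makes these
exponentials into a unipotent algebraic subgroup $U$ of the automorphism
group $G$, and invokes the theorem that $G/U$ exists and is affine. Finally
one needs $(G/U)(\Q)=G(\Q)/U(\Q)$, which is deduced from the vanishing of the
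Galois cohomology of $U$; see \cite{Wil,BZ}.

Section 2 contains the little that we need about Andr\'e-Quillen cohomology,
chiefly that two cocycles are cohomologous exactly when they are joined by a
path of cocycles. It also compares the commutator of derivations with the
Gerstenhaber bracket, so that the theorem is obtained in the form stated in
\cite{BL}.

In Section 3 we prove the theorem. For the first step we take the logarithm
of the \emph{whole homotopy}. This is a path of cocycles, and no differential
equation remains to be solved. The other steps are replaced by Gaussian
elimination: each homotopy class contains exactly one automorphism satisfying
certain polynomial equations. The solution scheme of these equations is the
required group. Its points over any commutative $\Q$-algebra are visibly
homotopy classes, and the dual numbers give its Lie algebra. The only result
of Lie theory that we use is Engel's theorem. For completeness we end with
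the other topological result of \cite{BL}, the computation of the homotopy
groups of function spaces. All spaces and homotopies are unpointed.

Several ingredients are old. The description of automorphisms homotopic to
the identity, and the principle that unipotence can be tested on cohomology,
are due to Sullivan \cite[\S 6]{Sul}. Exponentials of cocycles with
coefficients in polynomial forms are a standard model for spaces of
automorphisms; see \cite{Ber}. Our normal form is an explicit instance of a
cross-section for a unipotent group action, a notion studied in general by
Rosenlicht \cite{Ros}. Homotopy automorphisms over a varying ground ring
appear in \cite{Pri} and \cite{BS}. Our contribution is the direct argument
made from these ideas.

\section{Andr\'e-Quillen cohomology and paths of derivations}
By a dga we mean a unital commutative differential $\mathbb Z$-graded algebra
over $\Q$, with differential of degree $+1$. Dga's form a closed model
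category in which the weak equivalences are the quasi-isomorphisms and the
fibrations are the surjections \cite{Hin}. A \emph{cell extension} is
obtained by successively adjoining free generators whose differentials lie in
the part already built. Cell extensions of $\Q$, called cell dga's, are
cofibrant, and any map factors as a cell extension followed by a
quasi-isomorphism. Dga's over a fixed dga $B$ also form a model category, and
we write $[-,-]_B$ for the morphisms in its homotopy category. Recall from
\cite{Q1} that such morphisms, from a cofibrant object to a fibrant one, are
maps modulo homotopy, and that any one path object of the target may be used
to define homotopy.

For a complex $M$ put $M[t,dt]=\Q[t,dt]\otimes M$, where $|t|=0$. The
evaluations $e_0,e_1:M[t,dt]\to M$ at $t=0,1$ are quasi-isomorphisms. A
homotopy between dga maps $A\to B$ is a dga map $A\to B[t,dt]$.

For a dg $A$-module $M$ let $\Der^*(A,M)$ be the complex of graded
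derivations, with differential
$[d,\theta]=d\theta-(-1)^{|\theta|}\theta d$.

\begin{defi}
Let $M$ be a dg module over a dga $B$, and let $A\to B$ be a
quasi-isomorphism from a cell dga. Then $H^*_{AQ}(B,M)$ is the cohomology of
$\Der^*(A,M)$.
\end{defi}

\begin{lem}\label{path}
Two cocycles $\theta_0,\theta_1\in\Der^0(A,M)$ are cohomologous if and only
if there is a cocycle $\Theta\in\Der^0(A,M[t,dt])$ with $e_0\Theta=\theta_0$
and $e_1\Theta=\theta_1$.
\end{lem}
\begin{proof}
A derivation $\Theta=\theta(t)+dt\,\eta(t)$ is a cocycle if and only if
$[d,\theta(t)]=0$ and $\theta'(t)=[d,\eta(t)]$. In that case
$\theta(1)-\theta(0)=[d,\int_0^1\eta(t)\,dt]$, the integrand being polynomial
on each element of $A$. Conversely, if $\theta_1-\theta_0=[d,\eta]$, take
$\Theta=\theta_0+t[d,\eta]+dt\,\eta$.
\end{proof}

Let $B\ltimes M$ be the dga $B\oplus M$ in which $M$ is an ideal of square
zero.

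\begin{cor}\label{square}
Let $\phi:A\to B$ be a dga map with $A$ cofibrant, and let $M$ be a dg
$B$-module. Then $\theta\mapsto\phi+\theta$ induces a bijection
$H^0\Der^*(A,M)\to[A,B\ltimes M]_B$.
\end{cor}
\begin{proof}
The maps $A\to B\ltimes M$ over $B$ are the maps $\phi+\theta$ with $\theta$
a cocycle of degree $0$. Over $B$, the dga $B\ltimes M$ is fibrant and has
the path object $B\ltimes(M[t,dt])$. Apply Lemma \ref{path}.
\end{proof}

Shifting $M$, we see that $\Der^*(A,M)$ respects quasi-isomorphisms of
modules and of cofibrant dga's. Thus $H^*_{AQ}$ is well defined, and
$H^*_{AQ}(B,B)=H^*\Der^*(A,A)$ carries the commutator bracket.

In \cite{BL} the Lie algebra $H^*_{AQ}(B,B)$ is defined instead, following
\cite{SS}, by the Harrison complex $\Coder^*(CB)$ with its commutator, the
Gerstenhaber bracket. Here $CB$ is the cofree conilpotent Lie coalgebra on
$B[1]$ with the bar differential. The next proposition serves only to match
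the two definitions. Its last step is a device of \cite[\S 8]{Hin}.

\begin{prop}\label{bracket}
If $A\to B$ is a quasi-isomorphism from a cell dga, then $\Der^*(A,A)$ and
$\Coder^*(CB)$ are quasi-isomorphic dg Lie algebras.
\end{prop}
\begin{proof}
Let $P$ be the cobar construction on $CB$, a cell dga freely generated by
$CB[-1]$. We use the bar-cobar resolution \cite[\S 11.3]{LV}: the canonical
map $P\to B$ restricts to a quasi-isomorphism on the augmentation ideal of
$P$. Coderivations of $CB$ act on the generators of $P$. This gives a map of
dg Lie algebras $\Coder^*(CB)\to\Der^*(P,P)$, and the induced map to
$\Der^*(P,B)$ is an isomorphism because $CB$ is cofree.

We have $H^*(P)=\Q\times H^*(B)$, and the generator $e$ corresponding to
$1\in B$ represents $(0,1)$. Let $P'=P[z,y]$ with $|z|=0$, $dz=0$ and
$dy=ez-1$. Then $P'$ is quasi-isomorphic to $P[e^{-1}]$, so $z\mapsto1$,
$y\mapsto0$ defines a quasi-isomorphism $P'\to B$. The restriction
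$\Der^*(P',B)\to\Der^*(P,B)$ is surjective and its kernel is a cone on the
identity of $B$. Hence it is a quasi-isomorphism.

Factor $P'\otimes A\to B$ as a cell extension $P'\otimes A\to D$ followed by
a quasi-isomorphism. Comparing with derivations into $B$, we find that both
maps
\[\Coder^*(CB)\lra\Der^*(P,D)\lla\Der^*(D,D)\]
are quasi-isomorphisms. The second is surjective, so their fibre product maps
quasi-isomorphically to both ends. It consists of the pairs $(\lambda,\xi)$
such that $\xi$ extends the action of $\lambda$ on $P$, and is therefore a dg
Lie subalgebra of the product. The same reasoning applies to
$\Der^*(A,A)\to\Der^*(A,D)\leftarrow\Der^*(D,D)$.
\end{proof}

\section{Self-equivalences and function spaces}
We identify spaces with simplicial sets and use the following foundations of
rational homotopy theory \cite{BG,Sul}.
\begin{itemize}
\item The dga $A^*(K)$ computes the rational cohomology ring of $K$ and
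vanishes above the dimension of $K$. The functor $A^*$ takes inclusions to
surjections and has an adjoint:
$\Hom(K,\langle A\rangle)=\Hom(A,A^*(K))$.
\item A connected nilpotent space $X$ of finite $\Q$-type has a
\emph{minimal model}, a quasi-isomorphism $A\to A^*(X)$. The algebra $A$ is
free on generators $v_1,v_2,\dots$ of positive nondecreasing degrees,
finitely many in each degree, and $dv_i$ is a polynomial in
$v_1,\dots,v_{i-1}$. There are $\dim\pi_k(X)\otimes\Q$ generators of degree
$k\geq2$.
\item The Kan complex $\langle A\rangle$ is a rationalization of $X$, and the
monoids of homotopy classes $[A,A]$ and $[X_\Q,X_\Q]$ are anti-isomorphic.
\end{itemize}

From now on $A$ is such a minimal model. For a commutative $\Q$-algebra $R$,
placed in degree $0$, put $A_R=R\otimes A$. We identify dga maps and
derivations $A\to A_R$ with their $R$-linear extensions to $A_R$. Likewise a
homotopy is an $R[t,dt]$-linear dga endomorphism of $A_R[t,dt]$. Homotopies
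can thus be composed, so $[A,A_R]$ is a monoid. Let $\HH_A(R)$ be its group
of invertible elements. Composing the above anti-isomorphism with inversion
gives
\begin{equation}\label{points}
\HH_A(\Q)=\hAut(A^*(X))\cong\hAut(X_\Q).
\end{equation}

We begin with the usual reduction to finitely many generators. It is done
algebraically, as in \cite{Sal}. Since it holds for all $R$, no separate
version for Lie algebras is required.

\begin{prop}\label{truncate}
Suppose that $H^i(A)=0$ for $i>n$, and let $A'\subset A$ be generated by the
$v_j$ of degree at most $n$. Then restriction is an isomorphism of functors
$\HH_A\cong\HH_{A'}$.
\end{prop}
\begin{proof}
For degree reasons $[A',A'_R]=[A',A_R]$, so it suffices to show that the map
of monoids $[A,A_R]\to[A',A_R]$ is bijective. We extend maps and homotopies
over one generator $v$ at a time, with $|v|>n$. A map $f$ extends because the
cocycle $f(dv)$ is exact. To extend a homotopy $h$ between given maps $f_0$
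and $f_1$, put $a=(1-t)f_0(v)+tf_1(v)$. Then $h(dv)-da$ is a cocycle of
$K=\ker e_0\cap\ker e_1\subset A_R[t,dt]$. As
$H^{|v|+1}(K)\cong H^{|v|}(A_R)=0$, it equals $db$ with $b\in K$. Set
$h(v)=a+b$.
\end{proof}

An operator is \emph{locally nilpotent} if every element is killed by some
power of it.

\begin{lem}\label{nil}
Let $S$ be a nonnegatively graded dga, and let $T$ be an $S$-linear chain
endomorphism of $S\otimes A$ of degree $0$ which is zero on cohomology. If
$T$ is a derivation, or if $1+T$ is an algebra map, then $T$ is locally
nilpotent.
\end{lem}
\begin{proof}
We have $T(ab)=Ta\cdot b+a\cdot Tb$, with the extra term $Ta\cdot Tb$ in the
second case. Hence $N=\bigcup_k\ker T^k$ is a subalgebra containing $S$.
Suppose that it contains $v_1,\dots,v_{i-1}$. Then it contains $dv_i$ and all
elements of degree less than $|v_i|$. Therefore $T^kv_i$ is a cocycle for
some $k$, and $T^{k+1}v_i=da$ with $|a|<|v_i|$. Since $a\in N$ and $T$
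commutes with $d$, we get $v_i\in N$.
\end{proof}

Recall that $\exp$ and $\log$ are inverse bijections between locally
nilpotent derivations of degree $0$ and algebra endomorphisms $h$ with $h-1$
locally nilpotent. (To see that $\log h$ is a derivation, put
$h^s=\sum_k\binom sk(h-1)^k$. The identity $h^s(ab)=h^s(a)h^s(b)$ is
polynomial in $s$ and holds for all positive integers, so it may be
differentiated at $s=0$.) Both operations preserve $S$-linearity and the
property of commuting with $d$.

Let $\bb(R)$ be the space of coboundaries in $\Der^0(A,A_R)$. Its elements
are zero on cohomology, hence locally nilpotent by Lemma \ref{nil}.

\begin{prop}\label{log}
An $R$-linear dga endomorphism $f$ of $A_R$ is homotopic to the identity if
and only if $f=\exp\beta$ for some $\beta\in\bb(R)$.
\end{prop}
\begin{proof}
We apply Lemma \ref{nil} with $S=R[t,dt]$. Let $h$ be a homotopy from $1$ to
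$f$. Then $e_0(h-1)=0$ and $e_0$ is a quasi-isomorphism, so $h-1$ is zero on
cohomology and hence locally nilpotent. Now $\log h$ is a cocycle in
$\Der^0(A,A_R[t,dt])$ with ends $0$ and $\log f$. By Lemma \ref{path},
$\log f\in\bb(R)$.

Conversely, for $\beta\in\bb(R)$ Lemma \ref{path} gives a cocycle $\Theta$
with ends $0$ and $\beta$. Extend it $S$-linearly. Since $e_0\Theta=0$, it is
locally nilpotent, and $\exp\Theta$ is a homotopy from $1$ to $\exp\beta$.
\end{proof}

In particular a map homotopic to the identity is invertible, and therefore so
is every homotopy equivalence. Let $G(R)$ be the group of $R$-linear dga
automorphisms of $A_R$. We have shown that $G(R)\to\HH_A(R)$ is surjective
with kernel $\exp\bb(R)$:
\begin{equation}\label{cosets}
\HH_A(R)=G(R)/\exp\bb(R).
\end{equation}
This is a quotient of abstract groups only.

\begin{theorem}\label{main}
Let $X$ be a connected nilpotent $CW$ complex of finite $\Q$-type, with
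minimal model $A$. Suppose that $X$ is finite or that its Postnikov tower is
finite. Then $\HH_A$ is an affine group scheme of finite type over $\Q$. Its
group of $\Q$-points is $\hAut(A^*(X))\cong\hAut(X_\Q)$, and its Lie algebra
is $H^0_{AQ}(A^*(X),A^*(X))$ with the Gerstenhaber bracket.
\end{theorem}

\begin{rem}
This contains \cite[Theorem 3.4]{BL}. Finite type is a standing assumption
there, and is automatic when $X$ is finite.
\end{rem}

\begin{proof}
By Proposition \ref{truncate} we may assume that $A$ is generated by the
finite-dimensional space $W=A^{\leq n}$ for some $n$. An element of $G(R)$ is
a pair of mutually inverse dga maps. Such a pair is given by the finitely
many coefficients of its values on the generators, subject to polynomial
equations. So $G$ is an affine scheme of finite type. Also
$\bb(R)=R\otimes\bb$, where $\bb=\bb(\Q)$. We identify automorphisms and
derivations of degree $0$ with their restrictions to $R\otimes W$.

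We first put them in block triangular form. For a cocycle $\xi$ of degree $0$
and $g\in G(R)$ we have
\[[\xi,[d,\eta]]=[d,[\xi,\eta]],\qquad g[d,\eta]g^{-1}=[d,g\eta g^{-1}].\]
By the first formula $\bb$ is a Lie algebra. It acts on $W$ by nilpotent
operators, so by Engel's theorem the flag
$W\supset\bb W\supset\bb^2W\supset\cdots$ reaches $0$. By the second formula
$G(R)$ preserves this flag tensored with $R$. Choose splittings
$\bb^jW=W_j\oplus\bb^{j+1}W$ and grade $\End W$ by the subspaces
$E_i=\bigoplus_j\Hom(W_j,W_{j+i})$. Elements $g\in G(R)$ and $\beta\in\bb(R)$
then decompose as finite sums
\[g=g_0+g_1+g_2+\cdots,\qquad\beta=\beta_1+\beta_2+\cdots,\qquad
g_i,\beta_i\in R\otimes E_i,\]
and $g_0$ is invertible with inverse $(g^{-1})_0$.

For $i\geq1$ let $\bb_{\geq i}$ consist of the $\beta\in\bb$ with $\beta_k=0$
for all $k<i$. Let $L_i=\{\beta_i:\beta\in\bb_{\geq i}\}$ be the space of
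their leading terms, and choose a complement, $E_i=L_i\oplus C_i$. Call
$g\in G(R)$ \emph{reduced} if
\[g_0^{-1}g_i\in R\otimes C_i\quad\text{for all }i\geq1.\]
These are polynomial equations in the entries of $g$ and $g^{-1}$, so they
define a closed subscheme $\Sigma\subset G$.

We claim that \emph{each homotopy class in $G(R)$ contains exactly one
reduced element}. By \eqref{cosets} the class of $g$ consists of the elements
$g'=g\exp\beta$ with $\beta\in\bb(R)$. If $\beta\in R\otimes\bb_{\geq i}$,
then $\exp\beta$ is $1+\beta_i$ plus components of index greater than $i$.
Hence
\begin{equation}\label{step}
g'_k=g_k\quad(k<i),\qquad g_0^{-1}g'_i=g_0^{-1}g_i+\beta_i .
\end{equation}
We can thus cancel the $L_i$-component of $g_0^{-1}g_i$ without changing
$g_0,\dots,g_{i-1}$. Doing this for $i=1,2,\dots$ in turn gives a reduced
element after finitely many steps. For uniqueness, suppose that $g$ and
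$g\exp\beta$ are both reduced and that $\beta\neq0$. Let $\beta_i$ be its
first nonzero component. Then $\beta\in R\otimes\bb_{\geq i}$, and
\eqref{step} shows that $\beta_i$ lies in
$(R\otimes L_i)\cap(R\otimes C_i)=0$, a contradiction.

So $\Sigma(R)\to\HH_A(R)$ is a bijection, natural in $R$. The group-valued
functor $\HH_A$ is therefore represented by the affine scheme $\Sigma$ of
finite type, which is what it means to be an affine group scheme of finite
type. Its $\Q$-points are given by \eqref{points}.

Finally take $R=\Q[\epsilon]/(\epsilon^2)$. The Lie algebra of $G$ consists
of the automorphisms $1+\epsilon\xi$, that is, of the cocycles
$\xi\in\Der^0(A,A)$ with the commutator bracket. The homomorphism
$\Lie G\to\Lie\HH_A$ is surjective. Indeed, the reduced representative of an
element of $\Lie\HH_A$ is, modulo $\epsilon$, reduced and homotopic to $1$,
hence equal to $1$. By Proposition \ref{log} the kernel consists of those
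$\xi$ for which $\log(1+\epsilon\xi)=\epsilon\xi$ lies in $R\otimes\bb$, so
it is $\bb$. Thus $\Lie\HH_A=H^0\Der^*(A,A)$.

If $A$ was obtained by truncating a larger model $\tilde A$, we must still
identify this Lie algebra with $H^0\Der^*(\tilde A,\tilde A)$. But
\eqref{cosets} holds for $\tilde A$ as well. Since $R\to\Q$ is split, it
shows in the same way that $\xi\mapsto1+\epsilon\xi$ identifies
$H^0\Der^*(\tilde A,\tilde A)$ with the kernel of
$\HH_{\tilde A}(R)\to\HH_{\tilde A}(\Q)$. By Proposition \ref{truncate},
restriction of derivations is therefore a bijection
$H^0\Der^*(\tilde A,\tilde A)\to H^0\Der^*(A,A)$, and it preserves
commutators. Proposition \ref{bracket} identifies the commutator with the
Gerstenhaber bracket.
\end{proof}

\begin{rem}
The group law on $\Sigma$ is ``compose, then reduce''; we do not claim that
$\Sigma$ is a subgroup of $G$. The embedding $\Sigma\subset G$ depends on
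choices, but the group scheme does not, since it represents $\HH_A$. For
example, the Heisenberg nilmanifold has generators $x,y,z$ of degree $1$ with
$dx=dy=0$ and $dz=xy$. An automorphism acts on $x,y$ by an invertible matrix
$m$ and sends $z$ to $\det(m)z+ax+by$. The coboundaries kill $x,y$ and send
$z$ to an arbitrary combination of $x$ and $y$. With $W_0$ spanned by $1$ and
$z$, the reduced automorphisms are those with $a=b=0$, and $\HH_A=GL_2$.
\end{rem}

We turn to the space $F(X,Y)$ of maps from $X$ to $Y$. A map $f:X\to Y$ makes
$A^*(X)$ a dg module over $A^*(Y)$. The following is \cite[Theorem 3.8]{BL},
with no hypothesis on $X$; see also \cite{LS}. The passage from $X\times S^n$
to a square-zero extension is the idea of \cite{BL}, and Lemma \ref{path}
does the rest.

\begin{theorem}
Let $Y$ be a connected rational nilpotent space of finite $\Q$-type and let
$f:X\to Y$ be any map. For $n\geq1$ there is a bijection
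\[H^{-n}_{AQ}(A^*(Y),A^*(X))\lra\pi_n(F(X,Y),f),\]
which is additive for $n\geq2$.
\end{theorem}
\begin{proof}
Let $A$ be the minimal model of $Y$ and replace $Y$ by $\langle A\rangle$.
Then $f$ is adjoint to a map $\phi:A\to B=A^*(X)$. Put
$S^n=\Delta^n/\partial\Delta^n$ and $Z=S^n\times X$, which contains $X$ over
the base point. An element of $\pi_n(F(X,Y),f)$ is a map $Z\to Y$ extending
$f$, up to homotopies defined on the relative cylinder
$Z'=(Z\times\Delta^1)\cup_{X\times\Delta^1}X$. The dga $A^*(Z)$ is fibrant
over $B$. It has the path object $A^*(Z')$, because $Z'\to Z$ is a weak
equivalence and $Z\cup_XZ\to Z'$ is an inclusion. By adjunction,
\[\pi_n(F(X,Y),f)=[A,A^*(Z)]_B.\]
Let $\omega\in A^n(S^n)$ represent a generator of $H^n(S^n,\Q)$. For
dimension reasons $\omega^2=0$ and $\omega$ vanishes at the base point. We
obtain a map $B\ltimes\omega B\to A^*(Z)$ over $B$, which is a
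quasi-isomorphism by the K\"unneth theorem. By Corollary \ref{square},
$\theta\mapsto\phi+\omega\theta$ is a bijection from $H^{-n}\Der^*(A,B)$ to
$\pi_n(F(X,Y),f)$.

Now let $n\geq2$, so that any product of two $n$-forms on $\Delta^{n+1}$ is
zero. Regard $\omega$ as a form on $\Delta^n$, with degeneracies $s_i\omega$
on $\Delta^{n+1}$. For cocycles $\theta,\theta'\in\Der^{-n}(A,B)$ the formula
\[\phi+(s_{n-1}\omega)\theta+(s_n\omega)\theta'\]
then defines a dga map $A\to A^*(\Delta^{n+1}\times X)$, that is, an
$(n+1)$-simplex of $F(X,Y)$. Its last three faces are $\phi+\omega\theta$,
$\phi+\omega(\theta+\theta')$ and $\phi+\omega\theta'$, and the others are
constant at $f$. This is the relation which defines the sum in the $n$th
homotopy group of a Kan complex.
\end{proof}

\end{document}
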